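\documentclass[letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\title{Searching for axion forces with non-magnetic atomic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We propose to search for axion-mediated monopole-dipole forces with atomic states that carry electron spin but no magnetic moment. A sum rule shows that, in an atom without nuclear spin, a magnetically insensitive transition changes the electron spin by $-\Delta M/(g_e-1)$. The metastable $^5F_1$ level of titanium has such a transition near 98~MHz and 2.3~T. It needs no co-magnetometer, and its axion response is $9\times10^3$ times that of the Be$^+$ clock transition used in an earlier search. In a weak field the same level is about 860 times less magnetic than a free electron per unit of spin. With the particle numbers and coherence times of existing beam and trap proposals, the sensitivity improves by a factor of 2--5 without magnetic noise, 12--48 at 10~fT/$\sqrt{\rm Hz}$, and several hundred next to a tungsten source mass. We describe a fountain with a statistical reach of $g_sg_p\sim10^{-40}$ for the field of the earth, and state the control of backgrounds that it requires.}

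\begin{document}
\maketitle

\section{Introduction}

Light pseudo-scalars appear in the solution of the strong CP problem \cite{Weinberg,Wilczek} and in many string constructions \cite{Axiverse}. Suppose that such an axion has a CP-violating scalar coupling $g_s$ to nucleons as well as a pseudo-scalar coupling $g_p$ to electrons. Unpolarised matter then exerts a torque on electron spins, described by the potential \cite{MW}
\begin{equation}\label{eq:V}
V(r)=\frac{g_sg_p}{8\pi m_e}\left(\frac{1}{\lambda r}+\frac{1}{r^2}\right)e^{-r/\lambda}\,\boldsymbol{\sigma}\cdot\hat{\mathbf r}\,,
\end{equation}
where $\lambda$ is the inverse axion mass and $\hbar=c=1$. Summing over the source and over the electrons of an atom gives
\begin{equation}
H_\phi=\mathbf b\cdot\mathbf S\,,
\end{equation}
with $\mathbf S$ the total electron spin. The vector $\mathbf b$ is proportional to the axion gradient. We express sensitivities as the $1\sigma$ uncertainty $\delta b$, in rad/s.

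This force has been sought with moving masses \cite{SMILE,QUAX}, with a Be$^+$ clock in the field of the earth \cite{Wineland}, and with a spin pendulum, which gives $|g_sg_p|<9.4\times10^{-37}$ for $\lambda>1$~AU \cite{Heckel}. The product of stellar cooling and equivalence principle limits reaches about $10^{-37}$ at the longest ranges \cite{OHare}.

Agrawal, Hutzler, Kaplan, Rajendran and Reig \cite{AHKRR} showed that atoms and molecules could go beyond these limits. They separate $\mathbf b$ from a magnetic field by comparing two states with different proportions of spin and orbital magnetism. They project 15~$\mu$rad/s for ACME III, and much smaller values for atomic beams and ultracold molecules, provided that magnetic backgrounds can be controlled. Since then, Penning traps have given a bound of 0.7~rad/s and a projection of 0.01~rad/s \cite{FanReig}, and new co-magnetometer work has addressed nucleon spins \cite{Clayburn,Zhou}. A recent overview is given in \cite{WISP}.

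The high-statistics schemes of \cite{AHKRR} use states with a moment of about one Bohr magneton. The axion signal is then a small difference between two large magnetic responses, and this limits the reach. Here we cancel the magnetic response within the atom. We find a long-lived level of a laser-cooled atom in which the cancellation holds to about one part in $10^3$, and two values of the field at which the linear Zeeman effect vanishes altogether. In each case the axion response is as large as that of a free electron, or twice as large. This is a proposal, and we do not derive a new experimental limit.

Several ingredients have precedents. Spin and orbital moments are balanced against each other in compensated magnets \cite{Ritter,Heckel}, and Ref.~\cite{AHKRR} points out that the nearly non-magnetic $H$ state of ThO keeps its axion sensitivity. That state, however, lives for only milliseconds. Vanishing $g$-factors \cite{ShaferRay} and field-insensitive transitions \cite{Takahashi} have been proposed for molecular EDM searches, and atomic lines without Zeeman splitting are familiar in solar physics \cite{Sistla}. To our knowledge, neither the use of these atomic levels for spin-dependent forces nor the clock transitions found below have been discussed before.

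\subsection{Size of the signal from the earth}

The earth produces a vertical $\mathbf b$. For $\lambda\gg R_\oplus$ it acts as a point source of $N_\oplus=3.6\times10^{51}$ nucleons. When $\lambda$ is much smaller than $R_\oplus$, but larger than the height of the apparatus, it acts as a half-space with nucleon density $n$. In these two limits Eq.~(\ref{eq:V}) gives
\begin{align}
b&=\frac{g_sg_pN_\oplus}{4\pi m_eR_\oplus^2}=8.2\times10^{32}\,g_sg_p~{\rm rad/s}\,,\label{eq:long}\\
b&=\frac{g_sg_p\,n\lambda}{2m_e}=9.4\times10^{25}\,g_sg_p\,\frac{\lambda}{1~\rm m}~{\rm rad/s}\,,\label{eq:short}
\end{align}
where the second line uses a density of 2.7~g/cm$^3$. The signal is static, so both magnetic noise and magnetic offsets matter.

\section{Axion experiments with non-magnetic atoms}

In this section we first quantify what is lost by subtracting a magnetic field. We then derive the relation between the magnetic and axion responses of an atom, and use it to find states that avoid the loss.

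\subsection{The cost of co-magnetometry}\label{sec:cost}

Take the quantisation axis along $z$, and let $B$ and $b$ denote components along it. The frequency of a superposition of two levels responds to small changes as
\begin{equation}
d\omega=s\,db+m\,\mu_B\,dB\,,
\end{equation}
where $s=\Delta\langle S_z\rangle$, and $m$ is the differential Zeeman coefficient in units of $\mu_B$. Suppose that $\dot N$ particles per second are detected for a total time $T$, each after precessing for a time $\tau$. The shot noise at unit contrast, and the effect of white magnetic noise with one-sided spectral density $S_B$, are set by
\begin{equation}\label{eq:noises}
\delta\omega_0=\frac{1}{\tau\sqrt{\dot NT}}\,,\qquad \delta_B=\mu_B\sqrt{\frac{S_B}{2T}}\,.
\end{equation}

A co-magnetometer uses two superpositions. The linear combination that returns $b$ and rejects an unknown static field is
\begin{equation}\label{eq:est}
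\hat b=\frac{m_2\omega_1-m_1\omega_2}{D}\,,\qquad D=m_2s_1-m_1s_2\,.
\end{equation}
Let the two be measured alternately, as in the protocol of \cite{AHKRR}, for fractions $f_1+f_2=1$ of the time. Their errors are independent, with variances $(\delta\omega_0^2+m_i^2\delta_B^2)/f_i$. The minimum of $c_1^2/f_1+c_2^2/f_2$ is $(|c_1|+|c_2|)^2$, so the best division of time gives
\begin{equation}\label{eq:db}
\delta b=\frac{|m_2|\sqrt{\delta\omega_0^2+m_1^2\delta_B^2}+|m_1|\sqrt{\delta\omega_0^2+m_2^2\delta_B^2}}{|D|}\,.
\end{equation}
If the two samples see mean fields that differ by $\Delta B$, Eq.~(\ref{eq:est}) also returns a false signal
\begin{equation}\label{eq:false}
|b_{\rm false}|=\frac{\mu_B|\Delta B|}{|s_1/m_1-s_2/m_2|}\,.
\end{equation}
Measuring the samples simultaneously can remove the common noise $\delta_B$, but Eq.~(\ref{eq:false}) still applies.

Alternating among more states of the same kind does not help. Even if the static field were known, the inverse variance on $b$ would be $\sum_if_is_i^2/(\delta\omega_0^2+m_i^2\delta_B^2)$. Hence, for any particle number,
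\begin{equation}\label{eq:floor}
\delta b\geq\delta_B\,\min_i|m_i/s_i|\,.
\end{equation}
The Yb, In and Tl levels considered in \cite{AHKRR} all have $|m/s|\gtrsim2$, as do $^2\Sigma$ molecules. In a shield with noise of 10~fT/$\sqrt{\rm Hz}$, alternating measurements on them cannot go below $4\times10^{-7}$~rad/s in $10^7$~s. We therefore look for long-lived states with $|m|\ll|s|$ and $|s|\gtrsim1$.

\subsection{A sum rule for the electron spin}\label{sec:sum}

Ordinary hyperfine clock transitions do not meet this requirement. In an $S$ state with Zeeman interaction $\mu_BB(g_eS_z+g_II_z)$, the conditions $m=0$ and $s+\Delta\langle I_z\rangle=\Delta M$ give
\begin{equation}\label{eq:Be}
s=-\frac{g_I}{g_e-g_I}\,\Delta M\,.
\end{equation}
For the $^9$Be$^+$ transition of \cite{Wineland} this is $|s|=2.1\times10^{-4}$.

Consider instead an atom with orbital angular momentum and no nuclear spin. In a laboratory rotating at a rate $\Omega$ about $z$,
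\begin{equation}\label{eq:H}
H=H_0+\mu_BB\,(L_z+g_eS_z)+b\,S_z-\Omega J_z\,.
\end{equation}
The free Hamiltonian $H_0$ commutes with $\mathbf J=\mathbf L+\mathbf S$. It may contain any amount of spin-orbit and configuration mixing. Define $\eta=g_e-1=1.002319$ and $B'=B+b/(\eta\mu_B)$. Substituting $L_z=J_z-S_z$ gives the identity
\begin{equation}
H=H_0+\mu_BB'\,(J_z+\eta S_z)-\left(\Omega+\frac b\eta\right)J_z\,.
\end{equation}
The first two terms are the usual Zeeman problem in the field $B'$, and the last term commutes with them. Let $F(B)$ be the frequency of a transition at $b=\Omega=0$, and let $\Delta M$ be its change in $J_z$. Then, to all orders in $B$ and $b$,
\begin{equation}\label{eq:shift}
\omega=F\!\left(B+\frac{b}{\eta\mu_B}\right)-\Delta M\left(\Omega+\frac b\eta\right).
\end{equation}
The axion thus displaces the Zeeman curve along both the field axis and the frequency axis. A stray magnetic field can imitate only the first displacement.\footnote{This includes the real field that $\mathbf b$ induces inside a ferromagnetic shield \cite{Kimball}.} Differentiating Eq.~(\ref{eq:shift}) gives the sum rule
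\begin{equation}\label{eq:sum}
s=\frac{m-\Delta M}{\eta}\,.
\end{equation}
A transition with $m=0$ and $\Delta M\neq0$ therefore has an unsuppressed axion response, which is known without calculating a wave function. This is the single-atom counterpart of the relation $\langle J_z\rangle=-\langle S_z\rangle$ for a compensated pendulum \cite{Heckel}. The relativistic, recoil and diamagnetic terms left out of Eq.~(\ref{eq:H}) are small, and are discussed in appendix~\ref{app:g}.

\subsection{Atomic probes}

Within a Russell-Saunders level the spin acts as $\mathbf S=g_a\mathbf J$, where \cite{AHKRR}
\begin{equation}\label{eq:ga}
g_a=\frac{J(J+1)+S(S+1)-L(L+1)}{2J(J+1)}\,.
\end{equation}
The Land\'e factor is $g_J=1+\eta g_a$. Setting $L=2S-1$ and $J=S-1$ gives $g_a=-1$. The levels $^4D_{1/2}$, $^5F_1$, $^6G_{3/2}$ and $^7H_2$ therefore have
\begin{equation}\label{eq:g}
\mathbf S=-\mathbf J\,,\qquad g_J=g\equiv2-g_e=-2.32\times10^{-3}\,.
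\end{equation}
Only the anomalous moment of the electron survives in their Zeeman effect.

The $3d^34s\;a^5F$ term of $^{48}$Ti is a good realisation:
\begin{itemize}
\item The nucleus has no spin, and the atom is light enough for Russell-Saunders coupling to be accurate.
\item The calculated decay rate of $a^5F_1$ is $2.85(11)\times10^{-6}$~s$^{-1}$ \cite{TiClock}, a lifetime of four days.
\item Titanium is laser-cooled in the $a^5F_5$ level of the same term. Samples of order $10^6$ atoms have been trapped \cite{TiMOT}, and a narrow-line trap has reached microkelvin temperatures \cite{TiNarrow}.
\item The next level, $a^5F_2$, lies higher by $\Delta=2\pi\times1257$~GHz and lives for more than a day \cite{TiClock}. Eq.~(\ref{eq:ga}) gives it $g_a=0$ and $g_J=1$, so it is a purely orbital magnetometer.
\end{itemize}
For superpositions of $M=+1$ and $M=-1$ in a weak field,
\begin{equation}\label{eq:Ti}
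^5F_1:\ (s,m)=(-2,\,-4.6\times10^{-3})\,,\qquad ^5F_2:\ (s,m)=(0,\,2)\,.
\end{equation}
The ratio $|m/s|$ in $^5F_1$ is 860 times smaller than for a free electron. It is also about four times smaller than in ThO $H$, with twice the spin response.

We know of no measurement of $g$ at this precision. Appendix~\ref{app:g} estimates that corrections could change it by about 25\%. All numbers below use Eq.~(\ref{eq:g}).

\subsection{Clock transitions with full axion sensitivity}\label{sec:clock}

The remaining moment is so small that a laboratory field can cancel it by mixing in a little $^5F_2$. With $y=\eta\mu_BB$, the energies of the $^5F_1$ sublevels are (see appendix~\ref{app:Z})
\begin{equation}\label{eq:EM}
E_M=\frac g\eta\,My-\frac25(4-M^2)\left(\frac{y^2}{\Delta}-\frac{My^3}{\Delta^2}\right)+O\!\left(\frac{y^4}{\Delta^3}\right).
\end{equation}
Even powers of $y$ cancel in the splitting between $M=\pm1$, so
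\begin{equation}\label{eq:Fpm}
E_{+1}-E_{-1}=\frac{2g}{\eta}\,y+\frac{12}{5}\frac{y^3}{\Delta^2}+O\!\left(\frac{y^5}{\Delta^4}\right).
\end{equation}
Since $g<0$, this has a minimum at $y/\Delta=\sqrt{5|g|/18\eta}=0.0254$. Similarly,
\begin{equation}\label{eq:F10}
E_{+1}-E_0=\frac g\eta\,y+\frac25\frac{y^2}{\Delta}+\frac65\frac{y^3}{\Delta^2}+O\!\left(\frac{y^4}{\Delta^3}\right)
\end{equation}
has a minimum at $y/\Delta\simeq5|g|/4\eta=0.0029$. Near either minimum we write $F=F_0+\kappa(B-B_0)^2$, and list the parameters in Table~\ref{tab:clock}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Transition & $B_0$ (T) & $|F_0|/2\pi$ (MHz) & $\kappa/2\pi$ (MHz/T$^2$) & $|s|$\\
\hline
$M=-1\leftrightarrow+1$ & 2.27 & 98 & 29 & 2.00\\
$M=0\leftrightarrow+1$ & 0.256 & 4.2 & 64 & 1.00\\
\hline
\end{tabular}
\caption{Field-insensitive transitions in the $a^5F_1$ level of $^{48}$Ti. The two fields scale as $|g|^{1/2}$ and $|g|$ respectively. The axion response $s$ does not depend on $g$.}
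\label{tab:clock}
\end{table}

At these fields $m=0$, and Eq.~(\ref{eq:sum}) gives $s=-\Delta M/\eta$. For the first transition this is $9\times10^3$ times the Be$^+$ value from Eq.~(\ref{eq:Be}). No second species or state has to be subtracted, so the floor (\ref{eq:floor}) and the false signal (\ref{eq:false}) are both absent. The statistical error is
\begin{equation}
\delta b=\eta\,\delta\omega_0/|\Delta M|\,.
\end{equation}
The existence of a clock point does not rest on the sign of $g$. If $g$ were small and positive, Eq.~(\ref{eq:EM}) would give one in $E_{-1}-E_0$ instead.

\section{Measurement protocol and backgrounds}

We describe two ways to measure the field of the earth. The first uses a weak field and standard fountain techniques. The second uses the clock transition. We then go through the backgrounds common to both.

\subsection{Titanium fountain}\label{sec:fountain}

Atoms are cooled and launched in $a^5F_5$, and then optically pumped to $a^5F_1$. The four $J\to J-1$ lines of the $a^5F\to z^5F^\circ$ multiplet are convenient for this. They lie between 977 and 979~nm, whereas the lines out of $a^5F_1$ are at 969 and 974~nm \cite{NIST}. A vertical, linearly polarised beam on the 974~nm $J=1\to1$ line has an equal superposition of $M=\pm1$ as its dark state. It prepares the atoms on their way up and analyses them on their way down. The flight takes place in the dark, in a vertical field of at most about 1~$\mu$T.

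The protocol has three switches:
\begin{itemize}
\item Use $^5F_2$ in place of $^5F_1$ on a small fraction of the shots.
\item Reverse the applied field.
\item Vary the flight time, and take each frequency from the slope of phase against $\tau$. As with the velocity method of \cite{AHKRR}, this removes constant phase offsets.
\end{itemize}

No $g$-factor needs to be known in advance. Let $\omega_J^\pm$ be the signed frequency $E_{+1}-E_{-1}$ in level $J$ for the two field settings, with $z$ always pointing up. In a weak field Eq.~(\ref{eq:shift}) reads
\begin{equation}
\omega_J^\pm=2g_J\mu_BB'_\pm+w\,,\qquad w=-2\,(\Omega+b/\eta)\,.
\end{equation}
The cubic term in Eq.~(\ref{eq:Fpm}) is below $10^{-10}$~rad/s here. It follows that
\begin{equation}\label{eq:w}
w=\frac{\omega_1^+\omega_2^--\omega_1^-\omega_2^+}{(\omega_1^+-\omega_1^-)-(\omega_2^+-\omega_2^-)}\,,
\end{equation}
because the denominator equals $2(g_1-g_2)\mu_B(B'_+-B'_-)$ and the numerator equals $w$ times the same quantity. The two fields need not have equal magnitudes. This is a variant of the frequency-ratio method in the appendix of \cite{AHKRR}.

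The remaining magnetic error is that of Eq.~(\ref{eq:false}), which becomes $|g|\mu_B\Delta B$. A non-reversing gradient of 0.1~nT/m and a 5~$\mu$m offset between the mean trajectories in the two levels give $\Delta B=0.5$~fT. The false signal is then $10^{-7}$~rad/s. For the In or Tl pair of \cite{AHKRR} it would be $6\times10^{-5}$~rad/s.

\subsection{Operation at the clock field}

At 2.3~T the superposition can be made from $M=0$ with two radio-frequency tones, near 0.27 and 0.37~GHz. These transitions are allowed despite the small moment. For $b=\Omega=0$ one has $[H,J_+]=\mu_BB(L_++g_eS_+)$. The magnetic dipole matrix element is therefore that of $J_+$ multiplied by $\omega/\mu_BB$, which is about $10^{-2}$.

Following \cite{Wineland}, one compares the clock frequency with the field up and down. Measure $M$ along the field, and let $\delta_\pm$ be the local departure of $|B'|$ from $B_0$. Eq.~(\ref{eq:shift}) gives
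\begin{equation}
\omega^\pm=F_0+\kappa\langle\delta_\pm^2\rangle\mp\Delta M\,(\Omega+b/\eta)\,,
\end{equation}
where the average is over atoms and time. The constant $F_0$ drops out of the difference. If $\langle\delta_\pm^2\rangle\leq\delta^2$ for both polarities, the Zeeman error in $b$ obeys
\begin{equation}\label{eq:clockfalse}
|b_{\rm false}|\leq\frac{\eta\,\kappa\,\delta^2}{2|\Delta M|}=1.8\times10^{-8}~{\rm rad/s}\,\left(\frac{\delta}{20~\rm nT}\right)^2 .
\end{equation}
This one bound covers offsets, slow drifts, gradients and imperfect reversal of the field strength. A $^2\Sigma$ molecule acquires the same false signal from a mismatch of $10^{-19}$~T.

The price is a fractional homogeneity of $10^{-8}$, as in a high-resolution NMR magnet. Over a centimetre this allows a free flight of about 0.1~s. The clock transition is therefore the better choice when magnetic errors dominate, and the weak field is better for long flights or moving masses.

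\subsection{Remaining backgrounds}\label{sec:bg}

Time reversal restricts what else can imitate $b$. For an atom at rest with $b=\Omega=0$, the spectrum is the same at $\mathbf B$ and $-\mathbf B$ in the presence of any static T-even perturbation. Stark shifts, tensor light shifts and black-body shifts therefore cancel on reversal, as long as they are not themselves changed by it. The following effects do not cancel.

\paragraph{Rotation of the earth.} Eq.~(\ref{eq:shift}) shows that once $B$ is eliminated, an atom without nuclear spin measures $b+\eta\Omega$. No choice of co-magnetometer levels changes this. At latitude $\vartheta=42^\circ$ the vertical rotation rate is $\Omega_\oplus\sin\vartheta=49~\mu$rad/s. This term is not discussed in \cite{AHKRR}, and it exceeds the sensitivities projected there.

It is accurately known and can be subtracted. An error of 1~mrad in the direction of the field leaves at most $5\times10^{-8}$~rad/s. Pointing the field along the rotation axis, as in \cite{Venema}, makes the error quadratic. It is then $4\times10^{-11}$~rad/s for 1~mrad, while the signal is multiplied by $\sin\vartheta$.

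A check that needs no subtraction is available in $^{49}$Ti, which has $I=7/2$ and has also been laser-cooled \cite{TiFermi}. In the hyperfine components of $a^5F_1$ with total angular momentum $7/2$ and $5/2$, the projection theorem gives $\langle J_z\rangle=4M/63$ and $-2M/7$. The transition between their $M=5/2$ states has $\Delta M=0$, so it is insensitive to rotation. It has $|s|=55/63$ and $|m|\approx2\times10^{-3}$, and also responds to an axion coupling to the nuclear spin.

\paragraph{Geometric and instrumental phases.} If the field direction seen by an atom encloses a solid angle $A$, the false signal is about $A/\tau$. A readout offset $\delta\varphi$ correlated with the flight time gives about $\delta\varphi/2\tau$. To reach $10^{-7}$~rad/s with $\tau=0.5$~s, the cloud averages must satisfy $A\lesssim5\times10^{-8}$~sr and $\delta\varphi\lesssim10^{-7}$~rad. A trajectory that retraces itself has $A=0$.

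\paragraph{Collisions.} The mean-field shift of the $M=\pm1$ splitting in a weak field is proportional to the density and to the population imbalance. We do not know the scattering lengths, so this shift would have to be measured by varying both.

\paragraph{Circularly polarised light.} The vector light shift is not suppressed by the small $g$-factor. It is absent in free flight, which is why we choose a fountain for the static signal. It would need separate control in any optical trap, for titanium as for molecules.

\section{Advantages of non-magnetic states}

Table~\ref{tab:reach} compares titanium with the schemes of \cite{AHKRR}, using the most favourable resources assumed there and $T=10^7$~s. For a beam these are $\dot N=10^{11}$~s$^{-1}$ and $\tau=10$~ms, so that $\delta\omega_0=100$~nrad/s. For a trap they are $10^6$ particles per shot and $\tau=100$~s, so that $\delta\omega_0=32$~nrad/s. We consider three noise levels: zero, a shielded value of 10~fT/$\sqrt{\rm Hz}$, and the 500~fT/$\sqrt{\rm Hz}$ estimated in \cite{AHKRR} near a tungsten mass. The last two give $\delta_B=197$ and 9830~nrad/s.

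\begin{table}[t]
\centering
\small
\begin{tabular}{lcccccc}
\hline
 & & & \multicolumn{3}{c}{$\delta b$ for $\sqrt{S_B}$ in fT/$\sqrt{\rm Hz}$} & $b_{\rm false}$ for\\
System & $(s_1,m_1)$ & $(s_2,m_2)$ & 0 & 10 & 500 & $\Delta B=1$ fT\\
\hline
ACME III & $(-1,0.0088)$ & ideal & $1.5\times10^4$ & $1.5\times10^4$ & $1.5\times10^4$ & 770\\
\hline
Yb beam & $(2,6)$ & $(0,0.00054)$ & $5.6\times10^5$ & $5.6\times10^5$ & $5.9\times10^5$ & $2.6\times10^5$\\
In or Tl beam & $(-\frac13,\frac23)$ & $(1,4)$ & 230 & 590 & $2.6\times10^4$ & $1.2\times10^5$\\
Ti beam & $(-2,-0.0046)$ & $(0,2)$ & 50 & 50 & 78 & 200\\
\hline
$^2\Sigma$ molecule trap & $(1,2)$ & ideal & 32 & 790 & $3.9\times10^4$ & $1.8\times10^5$\\
Ti trap & $(-2,-0.0046)$ & $(0,2)$ & 16 & 16 & 51 & 200\\
Ti trap, clock & $(-2,0)$ & none & 16 & 16 & 16 & Eq.~(\ref{eq:clockfalse})\\
\hline
\end{tabular}
\caption{Sensitivity to the electron coupling from Eq.~(\ref{eq:db}), and false signal from Eq.~(\ref{eq:false}), in nrad/s. An ideal reference has $s_2=0$ and $m_2\to\infty$. The Yb, In and Tl rows use stretched states. Rows within a block compare states at equal resources, and do not imply that those resources have been demonstrated.}
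\label{tab:reach}
\end{table}

Relative to the best earlier beam, titanium gains factors of 4.7, 12 and 340 at the three noise levels. Relative to a molecular trap, it gains 2, 48 and 780 in a weak field, and up to 2500 on the clock transition. If the earlier schemes were run with simultaneous co-magnetometry, the statistical gain would approach the first of these factors. The false signal from a field mismatch would still be smaller in titanium, by about 570 and 860 respectively.

Two entries differ from the values quoted in \cite{AHKRR}. The first is Yb. Isolating the electron coupling requires $B$ to be measured with the nuclear moment of the ground state, and Eq.~(\ref{eq:db}) shows that this multiplies the shot noise by 5600. The reach of Yb for the nucleon coupling does not suffer this penalty.

The second is the molecular trap, for which 1--10~nrad/s is quoted. The stated particle number and times give 32~nrad/s in Eq.~(\ref{eq:noises}), even at unit efficiency. The ordering is unchanged if larger resources do give $\delta\omega_0=1$~nrad/s. At 10~fT/$\sqrt{\rm Hz}$ the molecule would stay at 790~nrad/s, while titanium would reach 1.1~nrad/s in a weak field and 0.5~nrad/s on the clock transition.

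For the fountain of section~\ref{sec:fountain}, magnetic noise at this level is negligible and $\delta b\simeq\delta\omega_0/2$. A first experiment with $\dot N=10^5$~s$^{-1}$, $\tau=0.3$~s and $T=10^6$~s would reach $5~\mu$rad/s. This is below the ACME III projection, with fewer atoms per shot than have already been trapped. With $\dot N=10^7$~s$^{-1}$, $\tau=0.5$~s and $T=10^7$~s one obtains $\delta b=10^{-7}$~rad/s. By Eqs.~(\ref{eq:long}) and (\ref{eq:short}), this corresponds to
\begin{equation}\label{eq:reach}
\delta(g_sg_p)\simeq
\begin{cases}
1.2\times10^{-40}\,, & \lambda\gg R_\oplus\,,\\[2pt]
1.1\times10^{-33}\,(1~{\rm m}/\lambda)\,, & 1~{\rm m}\ll\lambda\ll R_\oplus\,.
\end{cases}
\end{equation}
The long-range value is 150 times below the ACME III projection. It is about three orders of magnitude below the combined astrophysical and laboratory limit, and nearly four below the spin pendulum limit. As in \cite{AHKRR}, these figures leave out the time spent on systematic checks. In particular, dividing the shots equally between long and very short $\tau$ doubles the statistical error.

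\section{Conclusion}

An atom can be sensitive to an axion gradient while being insensitive to the magnetic field. Without nuclear spin, a field-insensitive transition that changes $M$ must also change the electron spin, by the amount given in Eq.~(\ref{eq:sum}). The $a^5F_1$ level of titanium comes close to this situation at zero field and attains it near 0.26~T and 2.3~T. It combines the magnetic immunity of ThO with a lifetime of days, in an atom that is already laser-cooled. At equal resources it improves on the beam and trap schemes of \cite{AHKRR} in shot noise, in magnetic noise and in magnetic systematics.

The reach in Eq.~(\ref{eq:reach}) is statistical, and the tolerances of sections~\ref{sec:fountain} and \ref{sec:bg} remain to be demonstrated. The first steps would be to measure the $g$-factor of $a^5F_1$, which locates the clock fields, and to observe the rotation of the earth, which tests the whole protocol against a known signal.

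\appendix

\section{Zeeman structure of the $^5F_1$ level}\label{app:Z}

At $b=\Omega=0$ and fixed $M$, Eq.~(\ref{eq:H}) is $H=H_0+My/\eta+yS_z$. We treat $yS_z$ as a perturbation within the $^5F$ term. Its diagonal elements follow from Eq.~(\ref{eq:ga}):
\begin{equation}
\langle1,M|S_z|1,M\rangle=-M\,,\qquad\langle2,M|S_z|2,M\rangle=0\,.
\end{equation}
The term has no $J=0$ level, so $S_z$ connects $J=1$ only to itself and to $J=2$. The Wigner-Eckart theorem gives
\begin{equation}
v_M\equiv|\langle2,M|S_z|1,M\rangle|^2=C\,(4-M^2)\,.
\end{equation}
To find $C$, sum $\langle1,M|S_z^2|1,M\rangle=M^2+v_M$ over $M$. By rotational invariance the left-hand side sums to $3\times S(S+1)/3=6$. The right-hand side sums to $2+10C$, so $C=2/5$.

Non-degenerate perturbation theory to third order now gives
\begin{equation}
E_M=\frac{My}{\eta}-My-\frac{v_My^2}{\Delta}+\frac{v_My^2}{\Delta^2}\,\big[\,0-(-My)\,\big]+\dots
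\end{equation}
This is Eq.~(\ref{eq:EM}), since $1/\eta-1=g/\eta$. The level $^5F_3$ first enters at fourth order. Time reversal implies $E_{-M}(y)=E_M(-y)$, so Eq.~(\ref{eq:Fpm}) contains only odd powers of $y$.

The perturbation has norm $2y$, which is at most $0.051\Delta$ at the clock points. This is well inside the sufficient condition for convergence, $2y<\Delta/2$. At both points the omitted terms are of relative order $(y/\Delta)^2<10^{-3}$. With $u=\eta\mu_BB_0/\Delta$, the curvatures in Table~\ref{tab:clock} are
\begin{equation}
\kappa_{-1,+1}=\frac{36u}{5}\,\frac{\eta^2\mu_B^2}{\Delta}\,,\qquad
\kappa_{0,+1}=\frac{2+18u}{5}\,\frac{\eta^2\mu_B^2}{\Delta}\,,
\end{equation}
where $\eta^2\mu_B^2/\Delta=2\pi\times157$~MHz/T$^2$.

\section{Corrections to the $g$-factor}\label{app:g}

Because $g$ is small, departures from Russell-Saunders coupling need to be checked. Within $3d^34s$ the spin-orbit interaction is $\zeta W$, where $W=\sum_i\mathbf l_i\cdot\mathbf s_i$ runs over the three $d$ electrons. In the $^5F$ term $W$ acts as $\mathbf L\cdot\mathbf S/4$. Hence $\Delta=\zeta/2$, which gives $\zeta=84$~cm$^{-1}$, and $\langle W\rangle=-2$ in $^5F_1$.

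Each $\mathbf l_i\cdot\mathbf s_i$ has eigenvalues $1$ and $-3/2$, so the spectrum of $W$ lies in $[-9/2,3]$. The inequality $\langle(3-W)(W+9/2)\rangle\geq0$ then gives
\begin{equation}
\langle W^2\rangle-\langle W\rangle^2\leq(3+2)\left(\tfrac92-2\right)=\tfrac{25}{2}\,.
\end{equation}
By the selection rules $\Delta J=0$ and $|\Delta L|,|\Delta S|\leq1$, the only levels of this configuration that mix with $^5F_1$ at first order are of type $^3D_1$. The lowest lies $1.08\times10^4$~cm$^{-1}$ above it \cite{NIST}. To leading order their total weight is therefore
\begin{equation}
p\leq\frac{25}{2}\left(\frac{84}{1.08\times10^4}\right)^2=7.6\times10^{-4}\,.
\end{equation}
The Zeeman operator is diagonal in $L$ and $S$, and $g_J(^3D_1)\simeq1/2$. The mixing thus raises $g$ by $p/2\leq3.8\times10^{-4}$. It does not affect Eq.~(\ref{eq:shift}), which holds for any rotationally invariant $H_0$.

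Relativistic and recoil corrections modify the operators in Eq.~(\ref{eq:H}), and here we have only order-of-magnitude estimates. The relativistic terms scale as $\alpha^2$ times the $3d$ kinetic energy in atomic units, or about $2\times10^{-4}$. Nuclear recoil contributes about $2\times10^{-5}$, and the diamagnetic interaction contributes of order $10^{-5}$ or less to $m$ at 2.3~T. Together with the mixing, these suggest $g=-(2.3\pm0.6)\times10^{-3}$.

Such corrections move the clock fields, and are expected to change the calibration $s$ by less than about $10^{-3}$. They do not generate a false signal. They respect time reversal, and rotation couples to $\mathbf J$ regardless of the internal structure of the atom.

\end{document}
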